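# The Lagrange triangle: KAM stability in the plane and in space, and doubly exponential stability times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which linearly stable Lagrange triangles are KAM stable, in both the planar and the spatial three-body problem. In the plane we also prove exponential stability for all masses outside finitely many values of the mass parameter β, and doubly exponential stability for almost every β.

## 1. Results

Let $m_1,m_2,m_3>0$ have sum 1, and put
$$\beta=m_1m_2+m_2m_3+m_3m_1,\qquad \tau=\frac{\beta^2}{m_1m_2m_3},\qquad \gamma=\sqrt{1-27\beta}.$$
Fix the angular momentum vector and reduce by the rotations about it. Nearby angular momenta are equivalent under rotation and scaling. The circular Lagrange solution becomes an equilibrium of an analytic Hamiltonian $H$, with $n=3$ degrees of freedom in the plane and $n=4$ in space.

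By Gascheau and Routh, it is linearly stable exactly when $\beta<1/27$, which we assume throughout. In suitable coordinates, with $I_j=z_j\bar z_j$,
$$H=\sum\omega_jI_j+O(|z|^3),\qquad \omega_0=\omega_3=1,\quad \omega_1=-\sqrt{\tfrac{1-\gamma}2},\quad \omega_2=\sqrt{\tfrac{1+\gamma}2}.$$
The index 3 occurs only in space. We call β resonant, or Diophantine, when $(\omega_0,\omega_1,\omega_2)$ is. The planar resonances $k\cdot\omega=0$ of order at most 4 occur on a set $\mathcal R$ of five values:

| β | 1/36 | 16/675 | 1/75 | 32/2187 | 64/1875 |
|---|---|---|---|---|---|
| $k$ | (1,2,0) | (0,2,1) | (0,3,1) | (1,3,0) | (1,−1,−2) |

Let $B_r=\{\sum I_j<r^2\}$. The equilibrium is *KAM stable* if, for some $C$, the quasi-periodic Lagrangian tori contained in $B_{Cr}$ cover a proportion of $B_r$ that tends to 1 as $r\to0$. Let $T(r)$ be the supremum of the times $T$ such that all solutions starting in $B_r$ stay in $B_{2r}$ for $|t|\le T$.

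**Previous results.** The best stability results I know for three positive masses are Yu's [Y], and they are planar. He proved:

- KAM stability for $\beta\notin\mathcal R$;
- $T(r)\ge\exp(r^{-a})$ for Diophantine β, and on the open set of masses where the normal form is directionally quasi-convex.

Outside that open set, a dense set of masses was left with no exponential estimate. Doubly exponential stability is generic among Diophantine elliptic equilibria [BFN], but this does not decide any given family. For the restricted problem see [M, BFG].

Resonant instability of the triangle was studied by Kunitsyn [K] and Ivanov [I]. I could not consult those two papers, and I claim no novelty for the planar instability statements below. They are proved here to make the classification complete.

**Theorem A.** *Let $\tau_*\approx337.9$ be the larger root of*
$$\Big(\frac{421}{392}\tau-\frac{14156}{2205}\Big)^2=\frac{3483117\,\tau-57776}{9261}.$$
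*In the plane and in space, the equilibrium is KAM stable if and only if neither of the following holds:*

1. $\beta\in\{1/36,\ 16/675,\ 1/75\}$;
2. $\beta=32/2187$ *and* $\tau\le\tau_*$.

*In these cases it is Lyapunov unstable, except possibly in case 2 with $\tau=\tau_*$.*

**Theorem B.** *In the planar problem the following hold for small $r$. The exponent $a>0$ and the threshold for $r$ may depend on the masses.*

1. *For each integer $q\ge1$, $T(r)\ge\exp(r^{-q})$ for all masses outside finitely many values of β.*
2. *For all but finitely many Diophantine β, and all masses with that β, $T(r)\ge\exp\exp(r^{-a})$.*
3. *For every nonresonant β, $T(r)\ge\exp(r^{-a})$.*

*In space, $T(r)\ge\exp(r^{-a})$ for every Diophantine β.*

The new parts of Theorem A are the spatial case, where $\omega_0=\omega_3$ for all masses, and KAM stability at $64/1875$ and $32/2187$. Theorem B reduces the possible exceptions to planar exponential stability to finitely many resonant β. By Theorem A, some exceptions are necessary. Almost every β is Diophantine [Y], so part 2 applies to almost all masses.

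The finite sets in Theorem B are not computed. We do not treat $\beta=1/27$, and we do not prove Lyapunov stability.

## 2. The planar problem

Let $\mathbf r_k$ be the side opposite body $k$, oriented so that $\sum\mathbf r_k=0$. Multiply triples componentwise, and put
$$\mathsf Ef=\beta^{-1}(m_2m_3f_1+m_3m_1f_2+m_1m_2f_3),\qquad \langle f,g\rangle=\mathsf Ef\bar g.$$
The Lagrangian divided by β is $\mathsf E(\frac12|\dot{\mathbf r}|^2+|\mathbf r|^{-1})$. The Lagrange solution is $e^{it}\zeta$, with $\zeta_k=e^{2\pi ik/3}$.

Let $b=\mathsf E\zeta$ and $s^2=1-|b|^2=3/\tau$. In particular $\tau\ge3$. Put $c=e^{i\theta}(\zeta-b)/s$, with θ chosen so that $\alpha=\mathsf Ec^2\ge0$. Then $1,c$ is an orthonormal basis of $\mathcal V=\{f:\sum\zeta_kf_k=0\}$, and the planar configurations form $\zeta\mathcal V$.

Let $P$ be the orthogonal projection onto $\mathcal V$. A unit normal $\mathbf n$ is given by $\langle f,\mathbf n\rangle=\sqrt{\beta/\tau}\sum\zeta_kf_k$. Hence
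$$|\langle\bar c,\mathbf n\rangle|^2=|\langle\zeta c,\mathbf n\rangle|^2=3\beta,\qquad \langle\zeta\bar c,\mathbf n\rangle=0,\qquad |\langle\zeta^2c^2,\bar{\mathbf n}\rangle|^2=\beta\tau,\tag{1}$$
and $\alpha^2=1-3\beta$.

Put $\lambda=e^{i\theta}b/s$. The identities $|\zeta|=1$ and $\zeta^2=\bar\zeta$ give
$$c\bar c=1-\bar\lambda c-\lambda\bar c,\qquad c^2=\alpha-2\lambda c+(e^{3i\theta}/s)\bar c.$$
Computing $\mathsf Ec^2\bar c$ from both relations gives $e^{3i\theta}/s=\lambda/\alpha-\bar\lambda$. Therefore
$$\tau=3(1+\lambda\bar\lambda),\qquad \lambda\bar\lambda-\alpha(\lambda^2+\bar\lambda^2)=\alpha^2.\tag{2}$$
By induction, for $i+j\ge2$ the moment $c_{ij}=\mathsf Ec^i\bar c^j$ is a polynomial in $\lambda,\bar\lambda$ of degree at most $i+j-2$ over $\mathbb Q[\alpha^{\pm1}]$. In particular,
$$c_{21}=-\lambda-\alpha\bar\lambda,\qquad c_{30}=(\alpha^{-1}-2\alpha)\lambda-\bar\lambda,$$
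$$c_{22}=3|\lambda|^2+1-\alpha^2,\qquad c_{31}=3\alpha|\lambda|^2,\qquad c_{40}=3|\lambda|^2+3(\alpha-\alpha^{-1})\lambda^2.$$

Write $\mathbf r=e^{it}\zeta(1+\xi)$ and $d(\nu)=\nu^2+2\nu+\frac32$. The linearized equation is $\ddot\xi+2i\dot\xi=3P\operatorname{Re}\xi$. Its mode of frequency $\nu=\omega_1$ or $\omega_2$, and the action of that mode, are
$$\xi=\epsilon c\,(pe^{i\nu t}+qe^{-i\nu t}),\quad p=\sqrt{d(-\nu)},\quad q=-\sqrt{d(\nu)},\quad I=\epsilon^2\nu(2\nu^2-1).\tag{3}$$
For the Kepler mode $\nu=1$, replace $c$ by 1.

Let $\ell=\omega\cdot I$ and $u_j=\omega_jI_j$. Write the angle-independent quartic part of the normal form as
$$Q(I)=\tfrac12\sum M_{ij}u_iu_j-\tfrac32\ell^2.$$
We use the planar coefficients $\omega_{ij}$ computed in [Y, §5.2]. With $M_{ij}=3+\omega_{ij}/(\omega_i\omega_j)$ they become
$$\begin{aligned}
M_{00}&=0,\qquad M_{02}=\frac{(1-\gamma)(4-3\gamma)}{4\gamma(1+2\gamma)},\\
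M_{12}&=\frac{76-367\gamma^2-45\gamma^4+4\tau(59-16\gamma^2)}{6\gamma^2(25\gamma^2-9)},\\
M_{22}&=\frac{1-\gamma}{36\gamma^2(3+5\gamma)}\Big[\frac{76+234\gamma+279\gamma^2+131\gamma^3}{1+2\gamma}+\tau\,\frac{236+286\gamma-31\gamma^2}{1+\gamma}\Big].
\end{aligned}\tag{4}$$
The substitution $\gamma\to-\gamma$ exchanges the indices 1 and 2. By continuity these formulas also hold at the three resonances of order 4.

## 3. The vertical mode

In space, the horizontal and vertical components of $\mathbf r$ solve the same linear equation. For a complex solution written as $e^{it}\zeta\eta$, with $\eta\in\mathcal V$, it reads
$$\ddot\eta+2i\dot\eta=-P(\psi\eta),\qquad \psi=|\mathbf r|^{-3}-1.\tag{5}$$
At the equilibrium, $\eta=1$ tilts the plane and is removed by the reduction. The remaining vertical mode is $y=\epsilon\operatorname{Re}(e^{it}\zeta c)$, with action $I_3=\epsilon^2/2$. We keep all coordinates equivariant under reflection in the plane, so $H$ is even in $(z_3,\bar z_3)$.

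**Proposition 1.** *If $\beta\ne1/36,16/675$, the only terms of the quartic normal form that involve $z_3,\bar z_3$ are multiples of $I_3I_j$. Moreover $M_{03}=0$ and*
$$M_{13}=-\frac{8\tau(1+\gamma)}{3\gamma(7+\gamma)},\qquad M_{23}=\frac{8\tau(1-\gamma)}{3\gamma(7-\gamma)},\qquad M_{33}=-\frac{2\tau(1-\gamma^2)}{3(49-\gamma^2)}.$$

*Proof.* By parity, the only other possible term is $\operatorname{Re}(\varkappa\bar z_0^2z_3^2)$.

*The Kepler mode.* Along an elliptic homographic solution $u(t)\zeta$, the vertical variational equation is $\ddot y=-y/|u|^3$. Each component is a combination of $\operatorname{Re}u$ and $\operatorname{Im}u$, so the monodromy is the identity. The normal form gives this monodromy as $\mathrm{Id}+2\pi I_0Y+o(I_0)$, where $Y$ is the linear vector field of $M_{03}I_3+\operatorname{Re}(\varkappa z_3^2)$. Thus $M_{03}=\varkappa=0$.

For the other coefficients we use solutions of the truncated normal form. Transformed back, they satisfy Newton's equations through degree three in the amplitudes. By scaling, the energy of mode $j$ at angular momentum $C$ is $-\frac12C^{-2}+\omega_jI_jC^{-3}+\cdots$. At $C=1$ its mean rotation rate is therefore $\Omega=1-3\omega_jI_j+\cdots$. So, to first order in $I_j$, the vertical frequency exceeds Ω by $M_{j3}\omega_jI_j$.

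*The modes $j=1,2$.* By (3), $\psi=-3\epsilon\operatorname{Re}(Xe^{i\nu t})+O(\epsilon^2)$ with $X=pc+q\bar c$. Let $\psi_0$ be the mean of ψ. Insert $\eta=e^{i\sigma t}(\eta_0+\eta_+e^{i\nu t}+\eta_-e^{-i\nu t}+\cdots)$ in (5) and eliminate $\eta_\pm$. To order $\epsilon^2$, this gives $\sigma\eta_0=\mathcal S\eta_0$, where
$$\mathcal S=\tfrac12P\psi_0+\tfrac98\epsilon^2\Big(\frac{P\bar XPX}{\nu(\nu+2)}+\frac{PXP\bar X}{\nu(\nu-2)}\Big).$$
This operator on $\mathcal V$ is Hermitian. The planar orbit itself gives the eigenvector 1, so the other eigenvector is $c$. The difference of their eigenvalues is $s^{-2}(\langle\mathcal S\zeta,\zeta\rangle-\langle\mathcal S1,1\rangle)$.

The term $\psi_0$ drops out because $|\zeta|=1$. By (1),
$$\|PX\zeta\|^2-\|PX\|^2=3\beta(q^2-p^2)=12\beta\nu,$$
and the sign is opposite for $\bar X$. The difference of eigenvalues is thus $18\beta\tau\epsilon^2/(4-\nu^2)$. Hence
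$$M_{j3}=\frac{18\beta\tau}{\nu^2(2\nu^2-1)(4-\nu^2)},$$
as claimed.

*The mode $j=3$.* Let $\nu=1+O(\epsilon^2)$ be its frequency and put $g=\zeta^2c^2$. To order $\epsilon^2$, the horizontal part is $e^{i\Omega t}\zeta(1+\xi_0+\xi_+e^{2i\nu t}+\xi_-e^{-2i\nu t})$, and
$$\psi=\psi_0+\operatorname{Re}(\Psi e^{2i\nu t}),\qquad \Psi=-3(\xi_++\bar\xi_-)-\tfrac34\epsilon^2g.$$
The three horizontal harmonics of (5) give
$$P\psi_0=2(\Omega-1),\qquad \xi_+=P\Psi/16,\qquad P\bar\Psi=0.$$
So the real triple $\psi_0$ is constant, and Ψ is a multiple of $\bar{\mathbf n}$. Pair the formula for Ψ with $\bar{\mathbf n}$, using $\|P\bar{\mathbf n}\|^2=3\beta$. This gives
$$\Psi=-\frac{12\epsilon^2\langle g,\bar{\mathbf n}\rangle}{16+9\beta}\,\bar{\mathbf n}.$$
The first vertical harmonic, paired with $\zeta c$, gives $2(\nu-1)=\psi_0+\frac12\langle\Psi,g\rangle$. By (1), $\nu-\Omega=-6\beta\tau I_3/(16+9\beta)$, which is the stated $M_{33}$. ∎

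## 4. Twist for all masses

We use the following KAM theorem [BC, Theorem 1]. Let $h(p)+f(p,q)$ be real analytic on the complex ρ-neighbourhood of a bounded set $D\subset\mathbb R^n$, times a fixed complex neighbourhood of $\mathbb T^n$. Suppose $\rho\le1$ and $|f|\le\varepsilon\le c\rho^2$. Then KAM tori close to the unperturbed ones cover $D\times\mathbb T^n$ up to measure $C\sqrt\varepsilon/\rho$. The constants depend on $h$ only through an upper bound for $h''$ and a positive lower bound for $|\det h''|$.

Suppose the quartic normal form is $\ell+K$. For $\iota\in\{0,1\}$, the function $H+\iota H^2$ has the same orbits as $H$ near 0. After rescaling $z$ by $r$, and rescaling time, it becomes
$$r^{-2}\ell+K+\iota\ell^2+O(r).\tag{6}$$
In action variables in which ℓ is linear, one of the Hessians of $K$ and $K+\ell^2$ is invertible unless
$$K''a=0\quad\text{and}\quad\ell(a)=0\quad\text{for some }a\ne0.\tag{7}$$

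**Proposition 2.** *In space, (7) never holds for $K=Q$ and $\beta\ne1/36,16/675$. In the plane it does not hold for $K=Q$ and $\beta=64/1875$.*

*Proof.* In space, (7) means that $Mu=0$ and $\sum u_j=0$ for some $u\ne0$. Rows 0 and 3 and the sum determine $u$ up to scale:
$$u_2=(1+\gamma)(1+2\gamma)(4+3\gamma),\quad u_1=u_2(-\gamma),\quad u_3=24(27+2\gamma^2),\quad u_0=-82(8+\gamma^2).$$
Row 2, multiplied by $\gamma/(\tau(1-\gamma))$, becomes $f(\gamma)=0$. Likewise row 1 becomes $f(-\gamma)=0$. Here
$$f(x)=\frac{Z(x)}{36x(25x^2-9)}-\frac{41(4-3x)(8+x^2)}{2\tau(1+2x)}+\frac{64(27+2x^2)}{7-x},\qquad Z=B+\frac A\tau,$$
$$A=912-7900x-7678x^2+29595x^3-3659x^4+10561x^5+345x^6,$$
$$B=2832-22076x+12346x^2+22289x^3+5129x^4-930x^5.$$
Since $\tau\ge3$, $Z$ is a convex combination of $B$ and
$$B+\tfrac13A=\tfrac13(9408-74128x+29360x^2+96462x^3+11728x^4+7771x^5+345x^6).$$
Both polynomials are convex on $[0,1]$ and negative at $0.15$ and $0.6$. At $0.6$ both are increasing and exceed $-563$. Also $Z(-\gamma)\ge2832+22076\gamma$ for $0<\gamma\le0.3$.

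We bound the three terms of $f$ in order.

- For $0<\gamma\le0.15$: $f(-\gamma)>126-349+241>0$.
- For $0.15\le\gamma<0.6$: $Z(\gamma)<0$, so $f(\gamma)>0-219+246>0$.
- For $0.6<\gamma\le0.61$: $Z(-\gamma)>14000$, so $f(-\gamma)<-2100+1670+234<0$.
- For $0.61\le\gamma<1$: $Z(\gamma)>-563$, so $f(\gamma)>-85-100+246>0$.

In the plane, $u_0=-8-34\gamma^2$. The third term of $f$ disappears, and the second becomes $-(4-3x)(4+17x^2)/(2\tau(1+2x))$. At $\beta=64/1875$ we have $\gamma=7/25$, and $f(-\gamma)>68-10>0$. ∎

For $\beta\notin\mathcal R$, the spatial normal form is $\ell+Q$ by Proposition 1. Apply the KAM theorem to (6) on $\{I_j\ge2\rho,\ \sum I_j\le2\}$, with $\rho=r^{1/4}$. Tori cover all but a proportion $O(r^{1/4})$ of $B_r$. Together with Yu's planar theorem, this proves Theorem A for $\beta\notin\mathcal R$.

## 5. The five resonances

Let $\beta\in\mathcal R$, set $k_3=0$, and let φ be the resonant angle. The first nonlinear part of the normal form is
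$$K=\kappa\prod I_j^{|k_j|/2}\cos\varphi\quad(|k|=3),\qquad K=Q(I)+\kappa\prod I_j^{|k_j|/2}\cos\varphi\quad(|k|=4),$$
with the same $\kappa\ge0$ in the plane and in space.

Fix the index $j_*\in\{1,2\}$ with $|k_{j_*}|\ge2$, and write $I=J+xk$ with $J_{j_*}=0$. Then $J$ and $K$ are commuting integrals of $\ell+K$, and $\ell=\ell(J)$. For $k=(0,3,1)$ and $(1,3,0)$, put $\mathcal A=3\sqrt3\,\kappa$.

### 5.1 Stability

**Proposition 3.** *The equilibrium is KAM stable if $\beta=64/1875$, or if $\beta=32/2187$ and $|Q(k)|>\mathcal A>0$.*

*Proof.* If $\beta=64/1875$ and $\kappa=0$, Proposition 2 applies. So let $\kappa>0$.

In both cases $J=K=0$ forces $I=0$. By homogeneity, $|I|\le C(|J|+|K|^{1/2})$. Almost every point therefore lies on a Liouville torus. Near it, take as actions the periods of the Liouville form. They consist of linear coordinates for $J$ and one further action, and $K$ is homogeneous of degree two in them.

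It suffices to show that (7) cannot hold on an open set. Then, by analyticity, in each action chart one of the two Hessians is invertible almost everywhere. The KAM theorem applies to (6) on compact sets of almost full measure.

Suppose (7) holds on an open set, on which we may assume that $K''$ has constant rank. The fibres of $\nabla K$ are then pieces of affine subspaces with direction $\ker K''$ [HN]. So $\nabla K$ is constant on a segment in the direction $a$. Euler's identity gives $\nabla K\cdot a=0$, so $K$ also has a constant value $E$ on that segment. The $J$-component $a'$ of $a$ is nonzero, since the last frequency is nonzero.

The motion in $x$ obeys
$$\dot x^2=\mathcal P_{J,E}(x):=\kappa^2\prod I_j^{|k_j|}-(E-Q(I))^2.$$
This is a quartic with constant negative leading coefficient. For a given $J$ it has a multiple root for only finitely many $E$. We may therefore assume that its discriminant $\Delta(J,E)$ is nonzero.

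The period $T_0=\oint dx/\sqrt{\mathcal P_{J+ta',E}}$ is constant for small $t$. By continuation, $T_0$ is a primitive vector of the period lattice for every complex $t$ with $\Delta(J+ta',E)\ne0$. Complete it to a basis $T_0,T_1$ with $\operatorname{Im}(T_1/T_0)>0$. Then $e^{2\pi iT_1/T_0}$ is single-valued, holomorphic and bounded outside a finite subset of $\mathbb C$, hence constant. So the lattice is constant, and therefore so is $\Delta(J+ta',E)$.

If $E=Q(J)$, then $x=0$ is a double root. Thus $E-Q(J)$ divides the polynomial Δ, and $Q(J+ta')$ must be constant too.

On the hyperplane $I_{j_*}=0$, the form $\tilde Q=Q+\frac32\ell^2$ is nondegenerate. Indeed, with $i=3-j_*$, the corresponding minor of $M$ is $-M_{0i}^2$ in the plane and $-M_{0i}^2M_{33}$ in space. We have shown that
$$\ell(a')=0,\qquad \tilde Q(a')=0,\qquad \tilde Q(J,a')=0.$$
The first two equations allow at most two directions $a'$. The third then confines $J$ to two hyperplanes, a contradiction. ∎

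### 5.2 Instability

Suppose that $|k|=3$ and $\kappa>0$, or that $k\ge0$, $|k|=4$ and $|Q(k)|<\mathcal A$. The following argument is classical (see [M]).

On a branch of $J=K=0$, and in a conical neighbourhood of it, $\dot x\ge cx^{|k|/2}$. For the full system in that neighbourhood,
$$|dJ/dx|\le Cx^{1/2},\qquad |dK/dx|\le Cx^{(|k|-1)/2}.$$
An orbit starting on the branch therefore stays in the neighbourhood until $x$ reaches a fixed size. This proves Lyapunov instability.

In these cases $K$ has an unbounded orbit, and any such orbit excludes KAM stability. Indeed, for each $C$ an open subset of $B_{1/2}$ leaves $B_{2C}$ in finite time under $K$. In the frame rotating with ℓ, the rescaled flow of $H$ converges to that of $K$. So a fixed proportion of $B_r$ leaves $B_{Cr}$.

At $\beta=1/36$, $M_{01}$ has a pole. At $\beta=16/675$, $M_{12}$ has a pole, because its numerator is $212.96\tau-61.952\ne0$. Such a pole can only come from the term proportional to $\kappa^2/(k\cdot\omega)$. Hence $\kappa>0$ for all masses in both cases.

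### 5.3 The quartic resonant coefficients

Let $U_3,U_4$ be the Taylor terms of $\mathsf E[(1+\xi)^{-1/2}(1+\bar\xi)^{-1/2}]$, with $\xi,\bar\xi$ treated as independent:
$$U_3=-\tfrac1{16}\mathsf E(5\xi^3+3\xi^2\bar\xi+3\xi\bar\xi^2+5\bar\xi^3),$$
$$U_4=\tfrac1{128}\mathsf E(35\xi^4+20\xi^3\bar\xi+18\xi^2\bar\xi^2+20\xi\bar\xi^3+35\bar\xi^4).$$
Let $\mathbf x=(pc,q\bar c)$ be the mode (3) of frequency $\nu=\omega_1$. Let $\mathbf x'$ be the mode of frequency $\nu'=-3\nu$, with coefficients $p',q'$.

The cubic potential produces the forces $f=DU_3(\mathbf x)$ at frequency $2\nu$ and $g=D^2U_3(\mathbf x)\mathbf x'$ at frequency $-2\nu$. Eliminating the forced oscillations gives the coefficient of $\epsilon^3\epsilon'$ in the averaged Lagrangian:
$$\mathcal L=DU_4(\mathbf x)\mathbf x'-2\sum g^{T}N^{-1}f,\qquad N=\begin{pmatrix}3a/2&d(-2\nu)\\ d(2\nu)&3a/2\end{pmatrix}.$$
The sum has two blocks. The radial block has basis $(1,0),(0,1)$ and $a=1$. The shape block has basis $(c,0),(0,\bar c)$ and $a=\alpha$. Converting amplitudes to actions by (3) gives
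$$\mathcal A^2=\frac{108\,|\mathcal L|^2}{[\nu(2\nu^2-1)]^3\,\nu'(2\nu'^2-1)}.$$

**The case $\beta=1/75$.** Put $\mu=10^{-1/2}=-\nu$. Then $\alpha^2=0.96$, and the following decimals are exact:
$$p^2,q^2=1.6\pm2\mu,\quad pq=-1.5\alpha,\quad \alpha pp',\alpha qq'=4.8\mu\mp0.48,\quad pq',qp'=-6\mu\mp1.2.$$
In the radial block, $-16f_{1,2}=\alpha(19.8\pm24\mu)$ and $-16g_{1,2}=100.8\mu\mp11.52$. In the shape block,
$$\begin{aligned}
16f_1&=\alpha(18.8+22.75\mu)\lambda+(20.16+24\mu)\bar\lambda,&16g_1&=(94.8\mu-10.92)\lambda+\alpha(108\mu-12)\bar\lambda,\\
16f_2&=(20.16-24\mu)\lambda+\alpha(18.8-22.75\mu)\bar\lambda,&16g_2&=\alpha(108\mu+12)\lambda+(94.8\mu+10.92)\bar\lambda.
\end{aligned}$$
Using (2), the quartic, radial and shape contributions give
$$\frac{\operatorname{Re}\mathcal L}{\alpha\mu}=\frac{917.375|\lambda|^2+35.88}{32}-9.225-\frac{508.089|\lambda|^2-199.1376}{19.2}=0.735\tau+0.063.$$
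Thus $\mathcal A=93.75|\mathcal L|>21\tau$. By (4), $Q(k)\approx6.06-4.17\tau$, so $|Q(k)|<5\tau$. All these masses are unstable by §5.2.

**The case $\beta=32/2187$.** Here $\nu=-1/3$, $\alpha=\sqrt{697}/27$, $p^2=41/18$, $q^2=17/18$ and $\mathbf x'=(1,-3)/\sqrt2$. Put $t_{ij}=c_{ij}p^iq^j$. The radial block has $g=0$. The quartic and shape contributions are respectively
$$\tfrac{\sqrt2}{32}(10t_{30}-6t_{21}-18t_{12}-50t_{03}),\qquad -\tfrac{\sqrt2}{32}(45t_{30}+33t_{21}+39t_{12}+75t_{03}).$$
Hence, using (2) and (4),
$$\mathcal L=\frac1{1458}\Big(\frac{4175\bar\lambda}{\sqrt{41}}-\frac{2489\lambda}{\sqrt{17}}\Big),\quad \mathcal A^2=\frac{3483117\tau-57776}{9261},\quad Q(k)=\frac{421}{392}\tau-\frac{14156}{2205}.$$
The smaller root of $Q(k)^2=\mathcal A^2$ is less than 1. So §5.1 applies for $\tau>\tau_*$, and §5.2 for $\tau<\tau_*$.

At $\tau=\tau_*$, the function $G=\min_\varphi K$ satisfies $G(k)=0$ and $\partial_{I_0}G(k)=-M_{01}-\mathcal A/2<0$, since $M_{01}=228/35$. For $J=(1,0,0)$, it follows that $\min_\varphi K\to-\infty$ and $\max_\varphi K\to+\infty$ as $x\to\infty$. A regular level of $K$ then contains an unbounded orbit, so KAM stability fails. This completes the proof of Theorem A. ∎

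## 6. The planar normal form has no flat directions

Let $h=\sum h_j$ be the planar Birkhoff series, with $h_j$ homogeneous of degree $j$ in $I$. Thus $h_1=\ell$ and $h_2=Q$.

**Proposition 4.** *There are an integer $m\ge3$ and a finite set $\mathcal B$ of algebraic numbers with the following property. For all masses with $\beta\notin\mathcal B$, there is no resonance of order at most $2m$, and neither of these systems has a solution $v\ne0$:*
$$\text{(I)}\quad h_1(v)=\dots=h_m(v)=0;\qquad\qquad \text{(II)}\quad h_1(v)=h_3(v)=0,\quad \nabla h_2(v)\wedge\omega=0.$$

We do not compute the higher $h_j$. We use only their poles at $\beta=1/36$, whose leading parts are determined by $h_2$.

### 6.1 Reduction to Puiseux series

Write $\mathbf r=\zeta u(1+c\,\varsigma)$ and $\rho^2=|u|^2(1+|\varsigma|^2)$. Up to a constant, the reduced Hamiltonian is
$$\tfrac12p_\rho^2+\rho^{-2}\mathcal K-\rho^{-1}(1+|\varsigma|^2)^{1/2}\,\mathsf E|1+c\,\varsigma|^{-1}.$$
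Here $\mathcal K$ is a rational function of the four shape variables, namely ς and its momenta, and does not depend on the masses. No term is linear in the shape variables. By §2, a term of shape degree $d'$ has degree at most $\max(d'-2,0)$ in $\lambda,\bar\lambda$.

It follows that $h_j\in\mathbb K[\lambda,\bar\lambda,I]$, where $\mathbb K=\mathbb Q(i,\alpha,\omega_1,\omega_2)$ is a field of algebraic functions of β. Treat $\lambda,\bar\lambda$ as two unknowns subject to (2). Formula (4) persists, since for each β the physical masses give infinitely many points of this irreducible conic.

It suffices to show that (II), and the infinite system $h_j(v)=0$ for all $j$, have no solution with $v\ne0$ over $\overline{\mathbb K}$. The Nullstellensatz then expresses a power of each $v_i$ through finitely many of the equations. These identities specialize at all but finitely many algebraic β.

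Suppose there is such a solution. Exchanging $\omega_1$ and $\omega_2$ is an automorphism of $\mathbb K$ that fixes the Hamiltonian. By uniqueness of the Birkhoff series, it exchanges $I_1$ and $I_2$ in $h$. So we may assume $v_1\ne0$.

Expand at $\beta=1/36$ in $\delta=1+2\omega_1$. This embeds $\overline{\mathbb K}$ in the field of Puiseux series, with its nonarchimedean absolute value $|\cdot|$. The norm of a polynomial is the largest absolute value of its coefficients. Objects of norm at most 1 are called integral, and $^\circ$ denotes their value at $\delta=0$.

Normalize $\max|v_i|=1$, and put
$$D=|\delta|^{-1}>1,\qquad \Theta=\max(1,|\tau|).$$
By (2), $|\lambda|,|\bar\lambda|\le\Theta^{1/2}$.

Remove all monomials that are nonresonant at $\delta=0$. Their divisors have absolute value 1. With $e=I_1/2$ and $w=\omega_2I_2$, we obtain
$$(I_0-e+w)+\delta e+R,$$
where $R=R_3+R_4+\cdots$ is a series in $I$, $z_0z_1^2$ and $\bar z_0\bar z_1^2$. The first summand commutes with all such series.

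A coefficient of shape degree $d'$ has absolute value at most
$$\Theta^{\max(d'-2,\,0)/2}.\tag{8}$$
This is true initially, and Poisson brackets preserve it, together with the absence of terms with $d'=1$.

### 6.2 An invariant

Let φ be the resonant angle, $\langle\cdot\rangle$ the average in φ, and $\partial=\partial_{I_0}+\partial_e$.

**Lemma 5.** *The series*
$$\Phi=\sum_{l\ge1}\frac{(-1)^l}{l!\,\delta^l}\,\partial^{\,l-1}\langle R^l\rangle$$
*equals $(h-h_1)(-\delta^{-1}+O(I))$.*

*Proof.* Under a Lie flow with generator χ, we have $\dot R=(\delta+\partial R)\chi_\varphi-R_\varphi\,\partial\chi$. Hence
$$\langle R^{l-1}\dot R\rangle=\delta\langle R^{l-1}\chi_\varphi\rangle+l^{-1}\partial\langle R^l\chi_\varphi\rangle,$$
and $\dot\Phi$ telescopes to 0. So we may replace $R$ by its normal form $h-h_1$. Each term of Φ is then divisible by $R$. ∎

Define
$$F=\tfrac{33}{32}I_0e^2,\qquad S=\tfrac1{12}(341e^2+640ew+15w^2).$$
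Since $1-2\gamma=-2\delta+\cdots$, formula (4) gives $h_2=-\delta^{-1}\partial F+\tau S$, up to terms of norm less than $\max(D,\Theta)$. Lemma 5 gives $h_2=R_4-\partial\langle R_3^2\rangle/(2\delta)$. Comparing the coefficients of $I_0e$ and using (8), we find
$$\langle R_3^2\rangle^\circ=2F,\qquad |R_4-\tau S|<\max(D,\Theta).\tag{9}$$

If $\Theta\le D$, then $\delta^{-3}R(\delta z)$ is integral by (8). It reduces to $R_3^\circ+\sigma S$, with $\sigma=(\delta\tau)^\circ$. The remaining divisors are nonzero integers, so normalization commutes with reduction. Thus for $j\ge2$, $\delta^{2j-3}h_j$ is integral and reduces to the degree-$j$ Birkhoff term of
$$e+R_3^\circ+\sigma S.\tag{10}$$

### 6.3 The infinite system

**Case 1: $\Theta\le D$ and $v_1^\circ\ne0$.** Scale $v^\circ$ so that $e=1$. Then $h_1=0$ gives $I_0=1-w$. Along $v^\circ+xk$, up to a common constant factor and a rescaling of σ, the functions $F$ and $\sigma S$ are
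$$f(x)=(1-w)+(3-2w)x+(3-w)x^2+x^3,$$
$$q(x)=\sigma\big[(341+640w+15w^2)+(682+640w)x+341x^2\big].$$
Lemma 5 applied to (10) gives, for each $j\ge2$,
$$\sum_{i+l=j-1}\frac{(-1)^i}{i!\,l!^2}\,(q^if^l)^{(i+2l-1)}(0)=0.$$
Let $f_i,q_i$ be the coefficients of $x^i$. For $j=2,3,4$, each equation simplified by the preceding ones, this reads
$$q_0=f_1,\qquad f_1(f_2-q_1)+f_0(3-2q_2)=0,\tag{11}$$
$$f_1^2(1-q_2)+f_0\big[2q_1(q_2-3)+4f_2(2-q_2)\big]=0.\tag{12}$$
Eliminating σ from (11) gives
$$15w^4-730w^3-1615w^2+4711w-2046=0.\tag{13}$$

Work at a prime of $\mathbb Q(w)$ above 2. Modulo 2, the quartic is $w(w^3+w+1)$. So $w$ is integral and $1+w$ is a unit. The equation $q_0=f_1$ shows that σ is integral and $\sigma(1+w)^2\equiv1\pmod2$.

Since $q_1$ is even, (12) gives $\sigma\equiv1\pmod4$. Hence $w$ is not a unit, and (13) then gives $2\mid w$. But now $q_0=f_1$ gives $\sigma\equiv3\pmod4$, a contradiction.

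**Case 2: $\Theta\le D$ and $v_1^\circ=0$.** At $v^\circ$ we have $I_0=-w\ne0$, so $h_2(v)=0$ forces $\sigma=0$. The Hamiltonian (10) is then $e+2\sqrt F\cos\varphi$. Its normal form is
$$e\sqrt{1-33I_0/8}+O(e^2),$$
and every Taylor coefficient of this square root is nonzero.

Write $h_j=h_j|_{I_1=0}+I_1\tilde h_j$. We have just shown that $|\tilde h_j(v)|=D^{2j-3}$. The generators that normalize $R$ vanish to second order on $z_1=\bar z_1=0$, so they do not change $R$ there. By (8), $h_j|_{I_1=0}$ has norm at most $D^{j-1}$. Since $v_1\ne0$, it follows that $h_j(v)\ne0$ for large $j$, a contradiction.

**Case 3: $\Theta>D$.** Now $h_2(v)=0$ gives $S(v^\circ)=0$. So we may take $e=1$, with $15w^2+640w+341=0$. Put $L=\partial S$. Then $F$, $L$ and $\partial L$ are all nonzero at $v^\circ$.

Rescale the actions by $\delta/\tau$, divide the Hamiltonian by $\delta^2/\tau$, and put $\vartheta=(\delta\tau)^{-1/2}$, so that $|\vartheta|<1$. Then $\delta e+R$ becomes
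$$e+V(I)+\vartheta W,\qquad \langle W\rangle=0.$$
By (8) and (9), the degree-$j$ part of $V$ satisfies $|V_j|\le D^{2-j}$, and $V^\circ=S$. Every angle-dependent monomial contains $z_0$ or $\bar z_0$. So (8) also shows that $W$ is integral, with $W^\circ=R_3^\circ$.

Remove $\vartheta W$ by the generator $\vartheta\chi$, where $(1+\partial V)\chi_\varphi=-W$. The normal form is
$$e+V-\frac{\vartheta^2}2\,\partial\frac{\langle W^2\rangle}{1+\partial V}+\vartheta^3(\text{integral series}).$$
For large $j$ we have $|V_j|<|\vartheta|^2$. The degree-$j$ term divided by $\vartheta^2$ then reduces to
$$\pm\,\partial(FL^{j-2})=\pm L^{j-3}\big(L\,\partial F+(j-2)F\,\partial L\big).$$
This is nonzero at $v^\circ$ for large $j$, a contradiction.

### 6.4 System (II)

Here $v$ lies in the kernel of the restriction of $h_2$ to $h_1=0$. In particular $h_2(v)=0$. Since $S(e,w)$ is nondegenerate, we must have $\Theta\le D$.

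On the reduced plane, $\partial F$ is a multiple of $e(3e-2w)$. The gradients of this form and of $S$ must be dependent at $v^\circ$, which gives
$$15w^2-45ew-1301e^2=0.$$
So we may take $e=1$. The equations $h_2(v)=h_3(v)=0$ give (13), as before. But modulo 2 the two polynomials are $w^2+w+1$ and $w(w^3+w+1)$, which are coprime. This proves Proposition 4. ∎

## 7. Proof of Theorem B

Fix masses with $\beta\notin\mathcal B$. Let $\mathbb D_R$ be the complex polydisc of radius $R$ in $(z,\bar z)$. In this section $h$ is any real analytic function on the complex set $\{|I_j|<25r^2\}$ whose $m$-jet is $h_1+\dots+h_m$. Its derivatives up to order $m+1$ are assumed bounded independently of $r$. The constants $c,C$ do not depend on $r$.

**Lemma 6 (steepness).** *Let $r$ be small, $\Lambda\ne0$ a subspace of $\mathbb R^3$, $|I^*_j|\le3r^2$ and $\xi\le r^3$. Every path in $I^*+\Lambda$ from $I^*$ to distance ξ contains a point, within distance ξ of $I^*$, at which $|\Pi_\Lambda\nabla h|\ge c\xi^{m-1}$.*

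*Proof.* Stop the path when it first reaches distance ξ. If Λ is a line, (I) and compactness bound some directional derivative of order between 1 and $m$ from below. Taylor's formula gives the claim. The claim is immediate if $\Lambda=\mathbb R^3$, or if Λ is a plane outside a small fixed neighbourhood of $\omega^\perp$.

For the other planes, diagonalize the restricted Hessian at $I^*$ in orthonormal coordinates $(x,y)$, with $|h_{xx}|\le|h_{yy}|$. A real binary cubic has a nontrivial zero, so (II) shows that $h_2|_{\omega^\perp}\ne0$. Thus $|h_{yy}|\ge c$. Also $|h_{xx}|+|h_{xxx}|\ge c$, by (II) and compactness.

We may assume $|\Pi_\Lambda\nabla h|\le\xi^2$ on the path. Then $y=O(\xi^2)$ there, and
$$h_x=h_x(I^*)+h_{xx}x+\tfrac12h_{xxx}x^2+O(\xi^3).$$
Since $x$ covers an interval of length $\xi/2$ starting at 0, $|h_x|$ reaches $c\xi^2$. ∎

The next lemma is a version of Nekhoroshev's theorem [N]; compare [FGB, BFN]. We include a proof, using Nekhoroshev's trapping idea, because we need only crude exponents.

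**Lemma 7.** *There is $N=N(m)$ with the following property. Let $r$ be small, $K\ge1/r$ an integer, and $f$ real analytic with $|f|\le K^{-N}$ on $\mathbb D_{5r}$. Then solutions of $h+f$ starting in $B_{1.1r}$ satisfy $|I(t)-I(0)|\le r^3$ for $|t|\le e^{K/4}$.*

*Proof.* Put $\sigma_3=K^{-3}$ and $\sigma_{d-1}=K^{-6}\sigma_d^{m-1}$. Let $\Lambda_d(I)$ be the span of the integer vectors $k$ with $|k|\le K$ and $|k\cdot\nabla h(I)|<K^2\sigma_d$.

Follow the orbit for $|t|\le e^{K/4}$, as long as all $I_j\le2r^2$. Let $d\in\{0,1,2,3\}$ be minimal such that $\dim\Lambda_d(I^*)\le d$ at some point $I^*$ of this arc. Put $\Lambda=\Lambda_d(I^*)$ and $\sigma=\sigma_d$. For complex $|I-I^*|<\sigma$,
$$|k\cdot\nabla h(I)|\ge\sigma\qquad(k\notin\Lambda,\ |k|\le K).\tag{14}$$

*Averaging.* Use the domains
$$\mathcal D_s=\{z\in\mathbb D_{(3+s)r}:|I-I^*|<(1+s)\sigma/2\}.$$
The harmonics $f_k$ for the torus action are holomorphic on them. Make $K$ Lie steps, each lowering $s$ by $1/K$, starting from $s=1$. Each step uses the generator $\sum f_k/(ik\cdot\nabla h)$, summed over the $k$ in (14), and adds the other harmonics to a retained part $g$.

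The generator has norm at most $CK^3\|f\|/\sigma$, and $\|g\|\le CK^{3-N}$. Each derivative costs a factor $CK/\sigma$. So each step multiplies $\|f\|$ by at most $CK^{8-N}\sigma^{-3}$, which is less than $1/2$ for large $N$. The total displacement is at most $K^{-N/2}$.

The complexified torus action preserves $I$. Hence $|g_k|\le(2/3)^{|k|}\|g\|$ on $\mathcal D_0\cap\mathbb D_{2r}$, which controls the retained harmonics with $|k|>K$. The component of the new actions orthogonal to Λ therefore moves with speed at most $e^{-K/3}$. So, while $|I-I^*|\le\sigma/4$, the arc stays within $CK^{-N/2}$ of $I^*+\Lambda$.

*Trapping.* Suppose the arc leaves that ball, forward or backward in time. Then $\Lambda\ne0$. For $N$ large, Lemma 6 applied to the projected arc gives a point $I'$ of the arc, inside the ball, with $|\Pi_\Lambda\nabla h(I')|\ge c\sigma^{m-1}$.

By (14), $\Lambda_{d-1}(I')\subset\Lambda$. If the two were equal, Cramer's rule would give
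$$|\Pi_\Lambda\nabla h(I')|\le CK^4\sigma_{d-1}=CK^{-2}\sigma^{m-1},$$
which is false for large $K$. Hence $\dim\Lambda_{d-1}(I')\le d-1$, contradicting the minimality of $d$. The arc thus stays in the ball, and the lemma follows. ∎

**Part 1.** Exclude $\mathcal B$ and the finitely many β with a resonance of order at most $Nq$. The Birkhoff normal form of order $\max(Nq,2m)$ has remainder $O(r^{Nq+1})$ on $\mathbb D_{5r}$. Apply Lemma 7 with $K=\lceil4r^{-q}\rceil$.

**Part 2.** Following the idea of Morbidelli and Giorgilli [MG], we first make the remainder exponentially small. We use the classical Birkhoff estimate (see [G]) in this weak form. Suppose all nonzero $k\cdot\omega$ obey a Diophantine bound. Then there is $A$ such that, for all large $L$ and $R=L^{-A}$, a real symplectic map $z+O(|z|^2/R)$ on $\mathbb D_R$ normalizes $H$ to degree $L$. The transformed Hamiltonian is bounded by 1 there.

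Take $L=\lfloor r^{-1/(4A)}\rfloor$, so that $R\ge r^{1/4}$. The remainder on $\mathbb D_{5r}$ is at most $e^{-L}$. The coefficients of $h_j$ are at most $r^{-j/2}$. So the sum of the terms with $j\ge2m+2$ tends to 0 in $C^{m+1}$ on $\{|I_i|<25r^2\}$, while the lower terms do not depend on $r$.

For $\beta\notin\mathcal B$, Lemma 7 now applies with $K=\lfloor e^{L/N}\rfloor$. It gives $T(r)\ge\exp\exp(r^{-a})$ for any $a<1/(4A)$.

**Part 3 and the spatial statement.** For Diophantine β, the normal form just used commutes with $\sum I_j$. This also holds in space, where the only resonances are multiples of $(1,0,0,-1)$. The remainder bound alone then gives $T(r)\ge\exp(r^{-a})$.

If β is nonresonant and not in $\mathcal B$, the proof of part 1 applies. If β is nonresonant and in $\mathcal B$, the planar frequencies are algebraic and rationally independent. They are then Diophantine by Liouville's inequality. ∎
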